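# A short proof of the Dancer–Swann theorem on toric hypersymplectic quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dancer and Swann's theorem describes where a toric hypersymplectic quotient degenerates. We derive it from three elementary observations about the metric on the orbits: it is positive definite on one sheet of the quotient, it takes a negative value on another, and its determinant is a monomial at a suitable test point. The codimension clause of the original statement fails for some configurations with repeated cones. We prove that clause in exactly the cases where it is true.

## 1. Setting and statement

A *hypersymplectic structure* is a pseudo-Riemannian metric $g$ with skew endomorphisms $I,S,T$ such that $I^2=-1$, $S^2=1$, $T=IS=-SI$, and the forms $\omega_E=g(\cdot,E\cdot)$, $E=I,S,T$, are closed. Closedness is equivalent to $I,S,T$ being parallel [DJS, §3.1].

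The flat model is $\mathbb C^d\times\mathbb C^d$, with
$$g=\sum_k(|dz_k|^2-|dw_k|^2),\qquad I(z,w)=(iz,-iw),\qquad S(z,w)=(w,z).$$
The torus $\mathbb T^d$ acts by $(z_k,w_k)\mapsto e^{i\theta_k}(z_k,w_k)$. Its $k$-th circle has moment map
$$h_k=\bigl(\tfrac12(|z_k|^2+|w_k|^2),\ iz_k\bar w_k\bigr)\in\mathbb R\times\mathbb C .$$

Fix $n\ge1$, vectors $u_1,\dots,u_d\in\mathbb Z^n$ spanning $\mathbb R^n$, and constants $\lambda_k\in\mathbb R\times\mathbb C$. Let $N$ be the kernel of the map $\mathbb T^d\to\mathbb T^n$ induced by $e_k\mapsto u_k$. Its Lie algebra and moment map are
$$\mathfrak n=\Bigl\{\zeta\in\mathbb R^d:\sum\zeta_ku_k=0\Bigr\},\qquad \mu^\zeta=\sum\zeta_k(h_k+\lambda_k).$$
The *toric hypersymplectic quotient* is $M=\mu^{-1}(0)/N$.

For $y=(a,b)\in\mathbb R^n\times\mathbb C^n$, put
$$y_k=(a_k,b_k)=(\langle a,u_k\rangle,\langle b,u_k\rangle)-\lambda_k,\qquad Q_k=a_k^2-|b_k|^2 .$$
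The equation $\mu=0$ says that there is a $y$, necessarily unique, with $h_k=y_k$ for all $k$. This defines a map $\phi\colon M\to\mathbb R^{3n}$. Set
$$K=\{y: a_k\ge|b_k|\text{ for all }k\},\qquad K^\circ=\{y:a_k>|b_k|\text{ for all }k\}.$$

The metric on the $N$-orbits is $2q$, where
$$q(\zeta)=\sum_k x_k\zeta_k^2\quad(\zeta\in\mathfrak n),\qquad x_k=\tfrac12(|z_k|^2-|w_k|^2).$$
As in [DS], the *degeneracy locus* $D\subset M$ is the set where $q$ is degenerate. Condition **(F)** says that the action on $\mu^{-1}(0)$ is free and proper. Condition **(S)** says that $0$ is a regular value of $\mu$. Dimensions are those of semialgebraic sets.

### What was known

The quotient construction is due to Hitchin [H], following [HKLR]. Dancer and Swann's main result on toric quotients is the following [DS, Theorem 5.13].

> If $K^\circ\neq\emptyset$, an open subset of $M$ carries a smooth non-degenerate hypersymplectic structure. When $M$ is also compact, the degeneracy locus is non-empty of codimension at least one.

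It builds on their criteria for smoothness and non-degeneracy (Theorems 4.3 and 4.6), their description of $\phi$ (Proposition 5.1) and their compactness criterion (Theorem 5.5). The theory is surveyed in [DJS, DS2]. I know of no other proof of the theorem.

### What is proved here

Write $j\sim k$ if $y_j=cy_k$, as functions of $y$, for a constant $c>0$. Call $k$ *repeated* if $j\sim k$ for some $j\ne k$. Call $k$ *balanced* if $\sum_{j\sim k}\pm|u_j|=0$ for some choice of signs.

**Theorem.** *Suppose $K^\circ\ne\emptyset$.*

**(a)** *The open set $\phi^{-1}(K^\circ)\setminus D$ is a non-empty hypersymplectic manifold of dimension $4n$.*

**(b)** *If $M$ is compact, then $D\neq\emptyset$. In fact $D$ disconnects a connected component of $M$.*

**(c)** *If the $u_k$ with $k$ unrepeated span $\mathbb R^n$, then $\phi(D)=K\cap\{\Delta=0\}$ for a non-zero polynomial $\Delta$, and $\dim D\le 4n-1$. The hypothesis holds whenever $M$ is compact and (S) holds.*

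**(d)** *In general, $\dim D\le4n-1$ if and only if the $u_k$ with $k$ unbalanced span $\mathbb R^n$. There are compact quotients for which this fails.*

The main contribution is the proof of (a)–(c) in §3. The original proof constructs an incidence manifold of kernel vectors, computes a rank, and projects. It then obtains non-emptiness from the vertices of degenerating polytopes. Here those steps are replaced by the positivity of a sum of squares, the intermediate value theorem, and one evaluation of a polynomial.

The separation statement, the polynomial $\Delta$ and part (d) appear to be new. No result of [DS] is assumed: §2 proves the four supporting results listed above, and §5 recovers the remaining criteria in cone coordinates.

## 2. Two lemmas

Let a Lie group $G$ act on any hypersymplectic manifold, preserving the structure, with equivariant moment map $\mu$. Put $Z=\mu^{-1}(0)$, and let $q_p(\xi,\eta)=\frac12g(\xi_p,\eta_p)$ for $\xi,\eta\in\mathfrak g$.

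**Lemma 1.** *Assume (F).*

1. *If (S) holds, then $Z/G$ is a manifold and the three forms descend to closed forms on it.*
2. *If $q$ is non-degenerate along $Z$, then (S) holds and $Z/G$ is hypersymplectic.*
3. *If (S) holds and $q_p$ is degenerate at $p\in Z$, then the reduced form $\omega_I$ is degenerate at $[p]$.*

*Proof.* Fix $p\in Z$ and identify $\mathfrak g$ with the tangent space $\mathcal G$ to the orbit. Linear combinations of the components of $\mu$ have gradients $-(I\xi_1+S\xi_2+T\xi_3)$, with $\xi_i\in\mathcal G$. So (S) says that the sum $I\mathcal G+S\mathcal G+T\mathcal G$ is direct, which is its formulation in [DS]. In that case $T_pZ$ is the orthogonal space of this sum.

Since $\mu$ vanishes on the orbit, $\mathcal G$ is orthogonal to $I\mathcal G$, $S\mathcal G$ and $T\mathcal G$. Hence all four spaces are mutually orthogonal.

(1) The group acts freely and properly on the manifold $Z$. The restricted forms are closed, invariant and annihilated by $\mathcal G$, so they descend.

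(2) This is the argument of [HKLR, H]. The four orthogonal spaces are each non-degenerate, so their sum is direct and non-degenerate. Its orthogonal complement $\mathcal H$ is non-degenerate and invariant under $I,S,T$, and $T_pZ=\mathcal G\oplus\mathcal H$. Thus $(g,I,S,T)|_{\mathcal H}$ descends, and its forms are those of (1).

(3) Take $0\neq\xi\in\ker q_p$. Then $S\xi$ is orthogonal to $S\mathcal G$ as well as to $I\mathcal G$ and $T\mathcal G$, so $S\xi\in T_pZ$. For every $Y\in T_pZ$ we have $\omega_I(Y,S\xi)=g(Y,T\xi)=0$. Finally $S\xi\notin\mathcal G$, since otherwise $T\xi\in I\mathcal G$, contrary to (S). ∎

Return to the toric setting. The Hopf map $(z_k,w_k)\mapsto(x_k,iz_k\bar w_k)$ identifies $\mathbb C^2/S^1$ with $\mathbb R\times\mathbb C$, and its length is $\frac12(|z_k|^2+|w_k|^2)$. Therefore
$$M/\mathbb T^n\cong\{(y,x)\in K\times\mathbb R^d:\ x_k^2=Q_k(y)\text{ for all }k\}.\tag{1}$$
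In particular $\phi(M)=K$, and $\phi^{-1}(y)$ consists of $2^m$ orbits, where $m$ is the number of non-zero $Q_k(y)$.

The space (1) is the union of the *sheets* $x_k=\varepsilon_k\sqrt{Q_k}$, for $\varepsilon\in\{\pm1\}^d$. Each sheet is a copy of the convex set $K$. Let
$$A=\{k: Q_k\text{ vanishes somewhere on }K\}.$$
Two sheets differing only in the $k$-th sign meet exactly when $k\in A$.

**Lemma 2.** *If $M\neq\emptyset$, the following are equivalent:*

1. *$M$ is compact.*
2. *No $s\ne0$ satisfies $\langle s,u_k\rangle\ge0$ for all $k\in A$.*
3. *The polyhedron $\{a\in\mathbb R^n:a_k\ge0\text{ for all }k\}$ is bounded.*

*Proof.* (1 ⇒ 2) Given such an $s$ and a point $(a,b)\in K$, consider the ray $(a+ts,b)$, $t\ge0$. It satisfies the inequalities indexed by $A$. The other inequalities are strict on $K$, so the ray meets $K$ in a relatively open and closed set. Thus $K=\phi(M)$ contains the whole ray and is not compact.

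(2 ⇒ 3) An unbounded polyhedron contains a ray, whose direction would be such an $s$.

(3 ⇒ 1) On the closed set $\mu^{-1}(0)$, the functions $|z_k|^2+|w_k|^2=2a_k$ are bounded. ∎

## 3. Proof of (a), (b) and (c)

### (a) One sheet is positive

Over $K^\circ$ no pair $(z_k,w_k)$ vanishes. Apply Lemma 1 to the open subset of flat space where no pair vanishes and $q$ is non-degenerate. The action there is free, so $\phi^{-1}(K^\circ)\setminus D$ is hypersymplectic of dimension $4d-4\dim N=4n$.

By (1), there is a point $p_+$ over $K^\circ$ with all $x_k>0$. At this point $q=\sum x_k\zeta_k^2$ is positive definite, so $p_+\notin D$. ∎

### (b) The sign changes

By Lemma 2, the $u_k$ with $k\in A$ span $\mathbb R^n$: otherwise some $s\neq0$ is orthogonal to all of them. They are not a basis: otherwise some $s$ pairs to $1$ with all of them. So there is a non-zero $\zeta\in\mathfrak n$ supported in $A$.

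Reversing the signs indexed by $A$ one at a time gives a chain of intersecting sheets. As $\mathbb T^n$ is connected, the component of $p_+$ in $M$ contains a point $p_-$ with $x_k<0$ for all $k\in A$. There $q(\zeta)<0$.

The least eigenvalue of $q$ is thus positive at $p_+$ and negative at $p_-$. Its zero set lies in $D$ and separates these two points. We may take $p_-\notin D$ unless the whole region where this eigenvalue is negative lies in $D$; the end of §4 excludes that possibility. Non-emptiness of $D$ does not depend on this last remark. ∎

### (c) A test point

Renumber so that $u_1,\dots,u_n$ is a basis and $1,\dots,n$ are unrepeated. Then $\zeta_{n+1},\dots,\zeta_d$ are coordinates on $\mathfrak n$. In these coordinates the polynomial $P(x)=\det q$ satisfies
$$P(0,\dots,0,x_{n+1},\dots,x_d)=x_{n+1}\cdots x_d.\tag{2}$$
The product $\prod_{\varepsilon}P(\varepsilon_1x_1,\dots,\varepsilon_dx_d)$ is even in each $x_k$. Substituting $x_k^2=Q_k(y)$ turns it into a polynomial $\Delta(y)$ on all of $\mathbb R^{3n}$. By (1), $\phi(D)=K\cap\{\Delta=0\}$. By (2), $\Delta(y)\ne0$ at any point $y$, in $K$ or not, where
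$$Q_1=\dots=Q_n=0,\qquad Q_k\neq0\quad(k>n).\tag{3}$$

To find such a point, use $y_1,\dots,y_n$ as affine coordinates and set $y_i=(|t_i|^2,t_i^2)$ with $t_i\in\mathbb C$. Vectors of this form span $\mathbb R\times\mathbb C$ and are null for the Lorentz product $[\cdot,\cdot]$ associated with $a^2-|b|^2$. For $k>n$, write $y_k=v+\sum_{i\le n}c_iy_i$ with constants $v\in\mathbb R\times\mathbb C$ and $c_i\in\mathbb R$. Then
$$Q_k=[v,v]+2\sum_ic_i[v,y_i]+2\sum_{i<j}c_ic_j[y_i,y_j].$$
The terms have distinct multidegrees in $t_1,\dots,t_n$. So $Q_k$ vanishes identically in $t$ only if $[v,v]=0$, all $c_iv=0$, and $c_ic_j=0$ for $i\ne j$. Then $y_k$ is a constant null vector or a multiple of a single $y_i$. Both are impossible, because $K^\circ\ne\emptyset$ and $i$ is unrepeated. Hence a generic $t$ satisfies (3).

So $\Delta\not\equiv0$. The fibres of $\phi$ have dimension at most $n$, which gives $\dim D\le(3n-1)+n$.

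Finally, suppose $M$ is compact and (S) holds. The $u_k$ with $k\in A$ span, so it suffices to show that each $k\in A$ is unrepeated. Suppose $y_j=cy_k$ with $j\ne k$, so that $e_j-ce_k\in\mathfrak n$. Choose a point of $\mu^{-1}(0)$ and a unit complex number $\eta$ with $a_k=\operatorname{Re}(\eta b_k)$ at that point. The non-negative functions
$$f_l=\tfrac12(|z_l|^2+|w_l|^2)-\operatorname{Re}(\eta\, iz_l\bar w_l),\qquad l=j,k,$$
both vanish there, so $d(f_j-cf_k)=0$. This is a linear dependence among the components of $d\mu$, contrary to (S). ∎

## 4. Repeated cones: proof of (d)

Since $\mathfrak n^\perp=\{(\langle s,u_k\rangle)_k:s\in\mathbb R^n\}$, a vector $\zeta\in\mathfrak n$ lies in $\ker q$ exactly when, for some $s$,
$$x_k\zeta_k=\langle s,u_k\rangle\quad\text{for all }k.\tag{4}$$
So when no $x_k$ vanishes, $q$ is degenerate if and only if the matrix $\Gamma=\sum_k u_ku_k^{\mathsf T}/x_k$ is singular. On the sheet $\varepsilon$ over $K^\circ$, collecting equivalent indices gives
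$$\Gamma=\sum_{k\in R}\frac{m_k}{\sqrt{Q_k}}\,u_ku_k^{\mathsf T},\qquad m_k=\sum_{j\sim k}\varepsilon_j\frac{|u_j|}{|u_k|},$$
where $R$ contains one index from each class with $u_k\neq0$. There are two cases.

- If the $u_k$ with $m_k\neq0$ do not span, then $\Gamma$ is singular throughout $K^\circ$. So $D$ contains an open set of dimension $4n$.
- If they span, they form a configuration with no repeated index. Apply the proof of (c) to it, substituting $x_k^2=Q_k/m_k^2$. This gives a non-zero polynomial vanishing wherever $\Gamma$ is singular.

Unbalanced classes always have $m_k\ne0$, and a suitable $\varepsilon$ makes $m_k=0$ on all balanced classes at once. So the first case occurs exactly when the unbalanced $u_k$ fail to span. Since $K\setminus K^\circ$ lies in the zero set of the non-zero polynomial $\prod Q_k$, the equivalence in (d) follows.

**A compact counterexample.** Take $n=1$, $u=(1,1,-1,-1)$ and all $\lambda_k=(-1,0)$. Then $K=\{|a|+|b|\le1\}$, so $M$ is compact and $K^\circ\ne\emptyset$. On the sheet $(+,-,+,-)$ we have $x_2=-x_1$ and $x_4=-x_3$, so $\Gamma=\sum1/x_k\equiv0$. Thus $D$ has codimension zero. ∎

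On this sheet the map $H$ in the proof of [DS, Theorem 5.13] vanishes identically, so the rank claim made there fails. Condition (F) does not repair the statement. For example, list each of the four cones $|b\pm2|\le3\pm a$ twice. Then $|a|\le1$ on $K$, so every $a_k>0$ and the action is free, yet every index is balanced.

**The remark left in (b).** When $M$ is compact, the set $A$ is a union of classes and its vectors $u_k$ span. On the sheet with $\varepsilon_k=-1$ exactly for $k\in A$, every $m_k$ is non-zero. The second case above applies, so $p_-$ can be chosen outside $D$.

If moreover (F) and (S) hold, then $\dim D=4n-1$ exactly. This follows from (b) and (c), since a connected $m$-manifold cannot be disconnected by a subset of dimension at most $m-2$ [HW, Chapter IV].

## 5. The criteria in cone coordinates

For completeness, we derive the explicit tests of [DS, Propositions 5.6, 5.8 and 5.11]. They were not needed above. Fix $y\in K$.

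**Freeness.** The stabiliser in $\mathbb T^d$ of a point over $y$ is the coordinate torus indexed by $J=\{k:y_k=0\}$. So $N$ acts freely there if and only if this torus injects into $\mathbb T^n$, that is, $(u_k)_{k\in J}$ extends to a basis of $\mathbb Z^n$. It acts locally freely if and only if these vectors are independent.

**Smoothness.** A linear combination of the components of $\mu$ is, up to a constant,
$$\sum_k\Bigl(\tfrac12\theta_k(|z_k|^2+|w_k|^2)+\operatorname{Re}(\bar\tau_k\,iz_k\bar w_k)\Bigr),\qquad(\theta,\tau)\in\mathfrak n\otimes(\mathbb R\times\mathbb C).$$
It is critical when $\theta_kz_k=i\tau_kw_k$ and $\theta_k\bar w_k=i\tau_k\bar z_k$ for all $k$. If $x_k\neq0$, these equations force $\theta_k=\tau_k=0$. If $x_k=0$, each is equivalent to $\theta_kb_k+\tau_ka_k=0$. So (S) fails over $y$ if and only if some non-zero $(\theta,\tau)$, supported in $\{k:Q_k(y)=0\}$, satisfies $\theta_kb_k+\tau_ka_k=0$ for all $k$.

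**Non-degeneracy.** Square (4), and note that all signs of the $x_k$ occur in (1). Thus $y\in\phi(D)$ if and only if there are $\zeta\in\mathfrak n\setminus\{0\}$ and $s\in\mathbb R^n$ with $\zeta_k^2Q_k(y)=\langle s,u_k\rangle^2$ for all $k$.
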